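# Exact dominance threshold and the jump of entanglement and magic in an all-to-all non-Hermitian spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue of largest imaginary part selects the long-time state of a non-Hermitian system. For $L$ spins with random all-to-all $k$-body couplings, Dowarah and Kolodrubetz predicted that this eigenvalue switches from an outlier to the bulk edge when $k\gg\sqrt L$, with a simultaneous jump in entanglement and magic. We treat their full-rank model rigorously and extend its solution to the double-scaling limit $k^2/L\to\lambda$. The transition stays sharp, and the whole phase boundary contracts by the factor $\sqrt{1-e^{-4\lambda/3}}$. For $\sqrt{L\ln L}\ll k\ll L$ we also prove both jumps. At the threshold the entanglement of the dominant eigenstate changes from subextensive to extensive, and its relative entropy of magic per spin changes from at most $0.238$ to at least $0.346$.

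## I. Introduction

Normalized evolution under a non-Hermitian Hamiltonian drives a generic state to the right eigenvector whose eigenvalue lies highest in the complex plane. If two separate parts of the spectrum compete for this position, the long-time state can change abruptly.

Dowarah and Kolodrubetz [1] introduced a $k$-local spin ensemble with such a competition, building on a Hermitian model [2]. They obtained thresholds for $k\gg\sqrt L$ by applying a finite-rank outlier formula for elliptic matrices [3] as an effective description, and they observed the jumps in entanglement and magic numerically. They left open both a rigorous treatment of the full-rank deformation and the regime $k\asymp\sqrt L$. This leads to the question: *where does the dominant eigenvalue of the actual spin model lie, and what can be proved about its eigenvector?*

The limiting density of states of the Hermitian disorder is known [4], but it does not control extreme eigenvalues. Basu, Kothari and Midha [5] introduced twisted bosons to locate the edge of the Sachdev–Ye–Kitaev (SYK) model (see also [6]), and He [7] extended their result to the double-scaling limit. For Pauli strings, the norm bound of Ref. [5] is $O(\sqrt{L/k})$, which diverges at $k\asymp\sqrt L$. Hermitian deformations of double-scaled SYK have been solved at the level of chord diagrams [8–10]. Eigenvector delocalization and volume laws have been proved for Hermitian SYK at fixed locality [11,12]. None of these results locates the eigenvalues of a nonnormal matrix, which need not be stable under small perturbations.

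We show that the twisted bosons of the Pauli ensemble obey $q$-deformed commutation relations in operator norm. This confines the spectrum to an explicit set. Separate arguments then show that eigenvalues reach the top of that set and control their eigenvectors.

Section II defines the model and states the results. Sections III and IV treat the spectrum, and Section V the eigenstate. Section VI discusses what remains open. The longer estimates are in the appendices.

## II. Model and diagnostics

### A. The ensemble

Let $\mathcal P$ be the set of the $m=3^k\binom Lk$ Pauli strings of weight $k$. Put $N=2^L$, $p=k/L$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. With unit means and equal localities, the Hamiltonian of Ref. [1] is

$$\frac L{\sqrt2}\big[(1+i)D+\sigma_RH_1+i\sigma_IH_2\big],\qquad H_j=\frac1{\sqrt m}\sum_{P\in\mathcal P}g_{jP}P,\qquad D=\frac{3^{k/2}}m\sum_{P\in\mathcal P}P. \tag{1}$$

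The $g_{jP}$ are independent standard Gaussians. We fix $(\sigma_R,\sigma_I)\ne(0,0)$ and assume $k\le3L/4$ and $k^2/L\to\lambda\in(0,\infty]$. We speak of *large locality* if $k^2/(L\ln L)\to\infty$. Define

$$q=e^{-4\lambda/3},\qquad \rho^2=\frac{\sigma_R^2+\sigma_I^2}{2(1-q)},\qquad \tau=\frac{\sigma_R^2-\sigma_I^2}{\sigma_R^2+\sigma_I^2},\qquad \nu=\frac{e^{i\pi/4}}\rho .$$

Dividing Eq. (1) by $\rho L$ gives

$$G=\nu D+X,\qquad X=\sqrt{1-q}\,(\alpha_1H_1+\alpha_2H_2),\qquad (\alpha_1,\alpha_2)=\frac{(\sigma_R,i\sigma_I)}{\sqrt{\sigma_R^2+\sigma_I^2}} .$$

The disorder is invariant under single-spin rotations, so we rotate the axis $(1,1,1)$ to $z$. Then $D=\mathbb E_IZ_I$ is the average of the $\sigma_z$ strings on $k$-sets $I$. Its eigenvalue $D_n$ on configurations with $n$ flipped spins obeys $D_0=1$, $D_1=1-2p$ and (Appendix B)

$$|D_n|\le\big[1+\tfrac p2\min(n,L-n)\big]^{-1}+o(1). \tag{2}$$

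An event holds *w.h.p.* if its probability tends to one. It holds *w.o.p.* if, for every fixed $K$, it fails with probability below $e^{-L^K}$ for large $L$. Constants $c,C$ do not depend on $L$.

### B. Entanglement and magic

Let $\bar S(\psi)$ be the von Neumann entanglement entropy averaged over all half-system cuts. We measure magic by its relative entropy [13],

$$\mathcal M(\psi)=\min_\Theta\big[-\langle\psi|\ln\Theta|\psi\rangle\big],$$

where $\Theta$ ranges over mixtures of stabilizer states. Every single-spin state with Bloch vector of length $1/\sqrt3$ is such a mixture, in any frame.

### C. Main results

The map $w\mapsto z=w+\tau/w$ sends $|w|>1$ bijectively onto the complement of the filled ellipse $\mathcal E$ with real and imaginary semi-axes $1\pm\tau$. Put

$$\Sigma=\mathcal E\cup\{w+\tau/w:\ w\in\nu[-1,1],\ |w|>1\}.$$

For $\rho<1$ two arcs leave the ellipse. The imaginary part increases along the upper one, which ends at $z_{\rm out}=\nu+\tau/\nu$. This point lies above the top $i(1-\tau)$ of $\mathcal E$ exactly when

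$$\rho<\rho_c=\frac{\sqrt2}{1-\tau+\sqrt{1+\tau^2}} .$$

Let $z_\star$ be any eigenvalue of $G$ with largest imaginary part.

**Theorem 1.**

(a) Outside any fixed neighborhood of $\Sigma$, $\|(z-G)^{-1}\|\le C$ w.o.p.

(b) If $\rho<1$, every fixed disk around $z_{\rm out}$ contains an eigenvalue w.h.p. Hence $z_\star\to z_{\rm out}$ in probability when $\rho<\rho_c$.

(c) Let $\rho>\rho_c$. If $\sigma_R\sigma_I=0$, or at large locality, then $\operatorname{Im}z_\star\to1-\tau$ in probability.

(d) Let $y=\max\operatorname{Im}\Sigma$. For every $\varepsilon>0$ there is $C$ such that, for each fixed $t>0$, w.h.p. $C^{-1}e^{(y-\varepsilon)t}\le\|e^{-iGt}\|\le Ce^{(y+\varepsilon)t}$.

The phase boundary is therefore $\sigma_R^2+\sigma_I^2=2(1-q)\rho_c^2$. For anti-Hermitian and for equal mixed disorder it gives

$$\sigma_{I,c}=(2-\sqrt2)\sqrt{1-e^{-4\lambda/3}},\qquad \sigma_c=\sqrt{\tfrac12\big(1-e^{-4\lambda/3}\big)}. \tag{3}$$

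The predictions of Ref. [1] are the case $\lambda=\infty$.

**Theorem 2.** The following hold w.h.p. for every normalized right eigenvector $\psi$ belonging to $z_\star$.

(a) If $\rho<\rho_c$ and $k=o(L)$, then $\bar S(\psi)=o(L)$ and $\mathcal M(\psi)\le[\ln(3-\sqrt3)+o(1)]L$.

(b) If $\rho>\rho_c$ and the locality is large, then $\bar S(\psi)\ge cL$ with an absolute constant $c>0$, and $\mathcal M(\psi)\ge[\frac12\ln2-o(1)]L$.

## III. Spectral structure of the ensemble

### A. Oscillator algebra

Following Ref. [5], we regard $\mathbb C^N$-valued functions of the couplings as spins coupled to bosons, with inner product $\mathbb E\langle\cdot|\cdot\rangle$. Then $g_{jP}=\partial_{jP}+\partial_{jP}^\dagger$, and the boson number $\mathcal N$ is the Hermite degree. Set

$$a_{jP}=P\,\partial_{jP},\qquad A_j=m^{-1/2}\sum_Pa_{jP},\qquad H_j=A_j+A_j^\dagger .$$

A *low sector* is a subspace $\mathcal N\le L^K$ with $K$ fixed.

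**Lemma 1.** In operator norm on every low sector,

$$A_iA_j^\dagger=\delta_{ij}+qA_j^\dagger A_i+o(1),\qquad DA_j^\dagger=qA_j^\dagger D+o(1).$$

At large locality the errors are $L^{-\omega(1)}$, that is, smaller than every inverse power of $L$.

The proof is in Appendix A. The lemma gives $\|A_j\|^2\le(1-q)^{-1}+o(1)$ on low sectors. Hence $\mathbb E\operatorname{tr}H_j^{2r}\le[2/\sqrt{1-q}+o(1)]^{2r}$ for $r=L^K$, and $\|H_j\|\le2/\sqrt{1-q}+\varepsilon$ w.o.p. This matches the edge of the limiting law [4].

The next lemma passes from low sectors to single disorder realizations.

**Lemma 2.** Let $0\le Y(g)\le1$ be a smooth matrix function with $\sum_a\|\partial_aY\|^2\le L^C$. If $\langle x|Y|x\rangle\le\theta+o(1)$ for unit vectors $x$ in every low sector, then $\|Y\|\le\theta+\varepsilon$ w.o.p. for each $\varepsilon>0$.

*Proof.* Take $r=L^K$. Since the logarithmic mean is at most the arithmetic mean, $\|\partial_ae^{rY}\|_{\rm HS}\le r\|\partial_aY\|\,\|e^{rY}\|_{\rm HS}$. The columns of $e^{rY}$ thus have mean boson number at most $r^2L^C$, so all but $o(1)$ of their weight lies in a low sector.

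The convex function $f(s)=\ln\mathbb E\operatorname{tr}e^{sY}$ therefore satisfies $f(2r)\le2rf'(2r)\le2r[\theta+o(1)]$. Markov's inequality bounds the failure probability by $Ne^{-r\varepsilon}$. ∎

For a matrix $B$ and $\eta>0$, define

$$\mathcal R(B)=\begin{pmatrix}-i\eta&B\\B^\dagger&-i\eta\end{pmatrix}^{-1},\qquad F(B)=-i\eta\,\mathcal R_{22}=\frac{\eta^2}{B^\dagger B+\eta^2}.$$

Let $B=z-G$. Then $F(B)$ and $F(B^\dagger)$ satisfy $\sum_a\|\partial_aF\|^2\le C/\eta^2$. Suppose that every unit vector in a low sector equals $B\xi+o(1)$ with $\|\xi\|\le C_z\le L^C$. Since $\|F(B^\dagger)^{1/2}B\|\le\eta$, Lemma 2 applies to $F(B^\dagger)$ with $\eta=1/(2C_z)$ and $\theta=1/4$. It gives

$$\|(z-G)^{-1}\|\le2C_z\quad\text{w.o.p.} \tag{4}$$

### B. Support of the spectrum

Write $X=u+d$, with $u=\sqrt{1-q}\sum\alpha_jA_j^\dagger$ and $d=\sqrt{1-q}\sum\alpha_jA_j$. Up to $o(1)$ on low sectors, Lemma 1 gives $\|u\|,\|d\|\le1$ and

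$$du^j=\tau(1-q^j)u^{j-1}+q^ju^jd,\qquad f(D)u=uf(qD),\qquad df(D)=f(qD)d \tag{5}$$

for continuous $f$. Fix $z=w+\tau/w\notin\Sigma$. We seek a right inverse of $z-G$ of the form

$$\sum_{j,l\ge0}u^j\,h^{(l)}_j(D)\,d^l. \tag{6}$$

By Eq. (5), the sequences $h^{(l)}(t)$, $t\in[-1,1]$, must solve

$$[z-J(\nu t)]h^{(0)}(t)=e_0,\qquad [z-J(\nu t)]h^{(l)}(t)=Qh^{(l-1)}(qt). \tag{7}$$

Here $Q=\operatorname{diag}(1,q,q^2,\dots)$ and

$$[J(\zeta)h]_j=h_{j-1}+\zeta q^jh_j+\tau(1-q^{j+1})h_{j+1}.$$

This is the big $q$-Hermite recursion of Refs. [8,9], with complex $\zeta$.

We work in the norm $\sum_jr^j|h_j|$ with $1<r<|w|$. If $V_\pm$ denote the forward and backward shifts, $z-J(\zeta)$ is a compact perturbation of the invertible operator $(w-\tau V_-)(w-V_+)/w$. It is therefore invertible whenever it is injective.

In terms of $h(x)=\sum h_jx^j$, the equation $[z-J(\zeta)]h=\beta e_0$ reads

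$$(x-w)(x-\tau/w)h(x)=(\tau-\zeta x)h(qx)-\beta x .$$

For $\tau\neq0$, evaluation at $x_j=q^j\tau/w$ gives

$$(w-\zeta q^j)\,h(x_{j+1})=w(1-q^j)(1-q^j\tau/w^2)\,h(x_j)+\beta q^j. \tag{8}$$

Suppose $\beta=0$ and $w\ne\zeta q^j$ for all $j\geq0$. Then $h(x_j)=0$ for $j\ge1$, so $h_0=0$, and the recursion forces $h=0$. For $\tau=0$ the operator is triangular with diagonal $w-\zeta q^j$, and the conclusion is the same.

Thus $z-J(\nu t)$ is invertible for all $t\in[-1,1]$. Moreover, the compact operator $[z-J(0)]^{-1}Q$ has spectral radius at most $1/|w|<1$, because an eigenvalue $1/\zeta$ requires $w=\zeta q^j$. Since $J(\nu q^lt)\to J(0)$ uniformly in $t$, Eq. (7) gives $|h_j^{(l)}(t)|\le Cr^{-j}\vartheta^l$ with $\vartheta<1$.

Finite truncations of Eq. (6) are therefore uniformly bounded approximate right inverses, and Eq. (4) applies. A finite covering in $z$, together with $\|G\|\le C$, proves Theorem 1(a). The proof also covers $\nu=0$.

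### C. The free model at large locality

At large locality $q=0$, and we can work with polynomial precision. Fix a cutoff $\ell=L^K$. Below it, the row $(A_1^\dagger,A_2^\dagger)$ is within $L^{-\omega(1)}$ of its polar isometry $(V_1,V_2)$.

Let $\mathcal K$ be the orthogonal complement of the range of this isometry in the sector $\mathcal N\le\ell$. That sector embeds in $\mathcal K\otimes\mathcal F$, where $\mathcal F$ has the words in two letters as an orthonormal basis and $V_j$ prepends the letter $j$. Let $\tilde D$ be the compression of $D$ to the empty word. Let $\tilde G=\nu\tilde D+\tilde u+\tilde d$ be built from the $V_j$. Since $\tilde d\tilde u=\tau$ and $\tilde D\tilde u=\tilde d\tilde D=0$,

$$z-\tilde G=w^{-2}(w-\tilde d)(w-\nu\tilde D)(w-\tilde u).$$

Restoring $A_j$ and $D$ below the cutoff gives an operator $\hat G=\tilde G+L^{-\omega(1)}$. On $\mathcal N<\ell$, $\hat G$ and $\hat G^\dagger$ agree with $G$ and $G^\dagger$. All these operators change $\mathcal N$ by at most one. Hence, for bounded $z$ and $1\le r<|w|$,

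$$\big\|r^{\mathcal N}(z-\hat G)^{-1}r^{-\mathcal N}\big\|\le\frac{C}{(|w|-r)^2\operatorname{dist}(w,\nu[-1,1])}, \tag{9}$$

provided the right side is at most a power of $L$.

Take $r=(1+|w|)/2$ and $K$ large. For $x$ in a given low sector, truncating $(z-\hat G)^{-1}x$ below $\ell$ then solves $(z-G)\xi=x+o(1)$. Equation (4) and a net of polynomial size give, w.o.p.,

$$\|(z-G)^{-1}\|\le L^C\quad\text{whenever}\quad\operatorname{dist}(z,\Sigma)\ge L^{-10}. \tag{10}$$

## IV. Phase diagram: outlier versus bulk edge

### A. Existence of the outlier

The point $z_{\rm out}$ is the tip of an arc, so no contour around it avoids $\Sigma$. We first move the tip away and then restore it.

Solving Eq. (8) near $w=\zeta=\nu$ gives $\beta=\Delta(\zeta,w)h_0$, where $\Delta=(w-\zeta)/\Phi(\zeta,w)$. The function $\Phi$ is analytic, with $\Phi(\nu,\nu)=\prod_{j\ge1}(1-q^j\tau/\nu^2)\ne0$. For $\tau=0$, $\Phi=1$. For small $\varepsilon<1-q$, put

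$$\kappa(t)=(t-1+\varepsilon)_+,\qquad \gamma=-\nu/\Phi(\nu,\nu),\qquad G'=G+\gamma\kappa(D).$$

Since $\kappa(D)u=o(1)$, the only change in Eq. (7) is that $\gamma\kappa(t)$ is added to the $(0,0)$ entry of $J(\nu t)$. On $[1-\varepsilon,1]$,

$$\Delta(\nu t,\nu)-\gamma\kappa(t)=-\gamma\big[(1-t)(1+O(\varepsilon))+\kappa(t)\big]\ne0 .$$

The modified operator is therefore still injective. By Section III.B, $R'(z)=(z-G')^{-1}$ is bounded by a constant on a fixed disk around $z_{\rm out}$, on an event $\Omega$ that holds w.o.p.

The law of $G'$ is invariant under site permutations and under conjugation by each $\sigma_z$. Hence $\mathbb E[1_\Omega R']$ is diagonal, with analytic entries $r_n(z)$ that depend only on the flip number $n$. Taking the vacuum expectation of Eq. (6) gives, uniformly in $n$,

$$r_n(z)=[\Delta(\nu D_n,w)-\gamma\kappa(D_n)]^{-1}+o(1). \tag{11}$$

Let $\Pi$ project onto $D>1-\varepsilon$, and let $\Lambda(W)=\mathbb E_{P\in\mathcal P}PWP$. Appendix B shows that, for small $\varepsilon$,

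$$\|\Lambda(W)\|\le e^{-k/20}\quad\text{if }0\le W\le1\text{ and }\operatorname{rank}W\le\operatorname{rank}\Pi. \tag{12}$$

Take $\eta=L^{-10}$ and $Y=\Pi\mathcal R_{21}(z-G')\Pi$, which equals $\Pi R'\Pi+O(\eta^2)$ on $\Omega$. Each $\partial_{jP}Y$ is a sum of two terms $m^{-1/2}\Pi UPU'\Pi$, where $\|U\|,\|U'\|\le1/\eta$. By Eq. (12), both $\sum_a\partial_aY\partial_aY^\dagger$ and $\sum_a\partial_aY^\dagger\partial_aY$ are at most $C\eta^{-4}e^{-k/20}$.

The Maurey–Pisier inequality [14] bounds $\mathbb E\|Y-\mathbb EY\|$ by $\frac\pi2\mathbb E\|\sum_ag'_a\partial_aY\|$, with independent Gaussians $g'_a$. The matrix Gaussian series bound [15] makes this at most $C\sqrt L\,\eta^{-2}e^{-k/40}$. Using a net in $z$, we obtain w.h.p., throughout the disk,

$$\Pi R'(z)\Pi=\Pi\operatorname{diag}(r_n(z))\Pi+O(L^{-10}).$$

The eigenvalues of $G$ in the disk are the zeros of $\det[1+\gamma\kappa(D)\Pi R'\Pi]$. By Eq. (11), the diagonal entry $f_n=1+\gamma\kappa(D_n)r_n$ is within $o(1)$ of $w-\nu D_n$ times a nonvanishing analytic function. On a smaller disk, each $f_n$ is thus either bounded below or satisfies $|f_n(z)|\ge c|z-z_n|$ for a single zero $z_n$. Also $z_0\to z_{\rm out}$.

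There are at most $L+1$ points $z_n$. For any small $\delta$, some circle about $z_{\rm out}$ with radius in $[\delta,2\delta]$ therefore has $|f_n|\ge c\delta/L\gg L^{-10}$ for all $n$. The error term can be removed continuously without the determinant vanishing on this circle. The argument principle proves Theorem 1(b).

If $k=o(L)$, then $z_1\to z_{\rm out}$ as well, with multiplicity $L$. In that case the outlier is separated from the ellipse, but not from the rest of the spectrum.

### B. The bulk edge

If $\sigma_I=0$, Theorem 1(c) follows from part (a) and $\operatorname{Tr}G=0$.

If $\sigma_R=0$, Schur triangularization bounds the mean squared real part of the eigenvalues by $|\nu|^2\operatorname{tr}D^2=|\nu|^2/\binom Lk\to0$. Also $\operatorname{tr}G^j-\operatorname{tr}X^j\to0$, and these traces concentrate by the Gaussian Poincaré inequality. So $G$ and $X$ have the same limiting eigenvalue law. Its support is $i[-2,2]$ [4], which proves part (c) in this case.

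Now let $|\tau|<1$, at large locality. We first show that an eigenvalue near the edge is not too unlikely, and then that it is typical.

*Step 1: every fixed disk $U$ around $i(1-\tau)$ contains an eigenvalue with probability at least $e^{-L^5}$.*

Let $n=2L^4$, and let $W$ be the Hermite-degree-$n$ part of $\operatorname{Tr}G^n$. It does not involve $D$, and Appendix C shows that

$$\mathbb E|W|^2\ge1. \tag{13}$$

Suppose the claim fails along a subsequence. Let $\Omega$ now be the event that $U$ contains no eigenvalue, $\|G\|\le C$, and Eq. (10) holds. Define

$$\Psi(z)=\mathbb E\big[1_\Omega\,\overline W\operatorname{Tr}(z-G)^{-1}\big]/\|W\|_2 .$$

Gaussian hypercontractivity gives $\|1_{\Omega^c}W\|_2\le3^{n/2}\,\mathbb P(\Omega^c)^{1/4}\|W\|_2$. The prefactor is smaller than $C^{-n}$ for every $C$. The subharmonic functions $v_L=n^{-1}\ln|\Psi|$ have three properties.

1. On compact subsets of the connected set $\Sigma^c\cup U$ we have $|\Psi|\le CN$, so $v_L\le o(1)$.
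2. On $\Sigma^c$, $v_L\le-\ln|w|+o(1)$. Indeed, apply Eq. (9) to each constant basis vector $x$, with $\ell=L^6$ and any fixed $r\in(1,|w|)$. The truncated solution has a degree-$n$ part of norm at most $Cr^{-n}$. By Eq. (10), it agrees with $(z-G)^{-1}x$ on $\Omega$ up to $L^Cr^{-\ell}$ in $L^2$. Hence $|\Psi|\le CNr^{-n}$.
3. The coefficient of $z^{-n-1}$ in $\Psi$ is $\|W\|_2+o(1)$. By Cauchy's estimate, $\max_{|z|=R}v_L\ge-\ln R-o(1)$ for large fixed $R$.

By compactness of subharmonic functions [16], a subsequence converges to a subharmonic $v$ with the same three properties. The function $v+\ln|w|\le0$ has upper limit $0$ at infinity, so it vanishes on $\Sigma^c$ by the maximum principle. Upper semicontinuity then gives $v=0$ at $i(1-\tau)$. This is an interior maximum of $v$, so $v\equiv0$, which contradicts $v=-\ln|w|$.

*Step 2: the probability tends to one.*

Let $h(g)$ be the largest imaginary part in the spectrum, defined also for complex couplings. It is subharmonic on complex lines, by Vesentini's theorem [17] applied to $e^{-iG}$. Fix $\varepsilon>0$, and put $y=1-\tau$ and $\delta=\varepsilon/20$.

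Condition the Gaussian measure on Eq. (10) and on $h\ge y-\delta$. By Step 1, the conditioned law has relative entropy at most $2L^5$. Couple it optimally, as $g'$, to a Gaussian vector $g$, and set $g_t=(1-t)g+tg'$.

Talagrand's inequality [18] gives $\mathbb E|g-g'|^2\le4L^5$. By displacement convexity [19], $g_t$ has relative entropy at most $2tL^5$. For $t\le L^{-6}$ its law is thus $o(1)$ from Gaussian in total variation.

Equation (12) with rank one gives $\|m^{-1/2}\sum c_PP\|\le e^{-k/40}|c|$. So w.h.p. $G(g_t)-G(g')=L^{-\omega(1)}$ on the complex disk $|t-1|\le L$. By Eq. (10), the superharmonic function $f(t)=y+\delta-h(g_t)$ is nonnegative there, and $f(1)\le2\delta$.

Let $E=\{t\in[0,L^{-6}]:h(g_t)\le y-\varepsilon\}$. The Green potential of the uniform probability measure on $E$ is at most $\ln(4eL/|E|)$ everywhere, and at least $\ln L$ at $t=1$. The minimum principle gives

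$$2\delta\ge f(1)\ge\varepsilon\,\frac{\ln L}{\ln(4eL/|E|)} .$$

This forces $|E|<L^{-7}$. Averaging over $t\in[0,L^{-6}]$ gives $\mathbb P(h(g)\le y-\varepsilon)\to0$, which completes Theorem 1(c).

### C. Growth rate

The upper bound in Theorem 1(d) follows from part (a) and Cauchy's formula. The lower bound follows from the eigenvalues found above, unless $|\tau|<1$ and the edge dominates.

In that case define $p_0=1$ and $p_{j+1}=zp_j-\tau(1-q^j)p_{j-1}$. For a constant unit vector $x$, Eq. (5) gives $p_j(X)x=u^jx+o(1)$. The vectors $u^jx$ are orthogonal, and their squared norms tend to $(q;q)_j=\prod_{i\le j}(1-q^i)\ge c$. The generating function

$$\sum_j\frac{p_j(z)\,s^j}{(q;q)_j}=\prod_{i\ge0}\frac1{1-zq^is+\tau q^{2i}s^2}$$

shows that $\sum_j|p_j(z)|^2<\infty$ in the interior of $\mathcal E$. By Cauchy–Schwarz, $\lim\operatorname{tr}f(X)^\dagger f(X)\ge c_z|f(z)|^2$ there, for all polynomials $f$. Since $\operatorname{tr}D^2\to0$, the same holds for $G$. Approximating $e^{-izt}$ by polynomials and taking $\operatorname{Im}z>1-\tau-\varepsilon$ completes the proof.

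## V. Entanglement and magic across the transition

### A. Outlier phase

For $\rho<\rho_c$, the eigenvalue $z_\star$ stays away from $\mathcal E$, and $\psi=\nu(z_\star-X)^{-1}D\psi$. By Theorem 1(a) with $\nu=0$ and Runge's theorem, this resolvent is approximated to any fixed accuracy by a polynomial in $X$ of bounded degree.

Each factor of $X$ flips at most $k=o(L)$ spins. By Eq. (2), the mean of $\min(n,L-n)$ in $\psi$ is therefore $o(L)$. The distribution of spin configurations then has entropy $o(L)$, and this bounds the entanglement across every cut.

Take $\Theta=\frac12(\Theta_+^{\otimes L}+\Theta_-^{\otimes L})$ with $\Theta_\pm=\frac12(1\pm\sigma_z/\sqrt3)$. Then

$$-\ln\Theta\le\ln2+L\ln(3-\sqrt3)+\min(n,L-n)\ln(2+\sqrt3),$$

which proves Theorem 2(a).

### B. Magic in the bulk phase

For $\rho>\rho_c$ at large locality, Theorem 1(c) and Eq. (10) place $z_\star$ within $L^{-10}$ of $\mathcal E$. We prove the bound for every eigenvector whose eigenvalue has this property.

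Let $\eta=L^{-9}$ and $F=F(z-G)$, with $z$ in an $\eta/2$-net of $\mathcal E$. For a suitable net point, $\langle\psi|F^{-1}|\psi\rangle\le2$. Hence, for all $\phi$,

$$|\langle\phi|\psi\rangle|^2\le2\langle\phi|F|\phi\rangle. \tag{14}$$

Let $T_t$ multiply the Hermite-degree-$j$ part of a function by $t^j$. Appendix D shows that, w.h.p. and uniformly on the net,

$$\|T_tF\|=o(1)\qquad\text{for }t\in\{0,1/L,\dots,1-1/L\}. \tag{15}$$

We extrapolate this to $t=1$ on states of low magic.

Fix a small $\varepsilon>0$ and put $j_0=\lceil p^{-1}\ln(1/\varepsilon)\rceil$. For unit vectors $s,s'$, let $f=\langle s|F|s'\rangle$. Its derivatives of order $j_0$ are sums of $e^{O(j_0\ln L)}$ terms

$$\eta^{-j_0}m^{-j_0/2}\langle s|U_0P_1U_1\cdots P_{j_0}U_{j_0}|s'\rangle,$$

where the $U_i$ are contractions that do not depend on the $P_i$. Summing the squared modulus over the $P_i$ applies $\Lambda$ to $|s'\rangle\langle s'|$ a total of $j_0$ times, with contractions in between.

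On positive matrices $\Lambda\le(L+1)\Lambda_p$, where $\Lambda_p$ is the product depolarizing channel with parameter $1-4p/3$. King's theorem [20] states that $\Lambda_p$ is a contraction from the normalized Schatten $r$-norm to the $r'$-norm whenever $(1-4p/3)^2\le(r-1)/(r'-1)$.

Start at $r=1+\varepsilon$, where $|s'\rangle\langle s'|$ has norm at most $N^{-1+\varepsilon}$. After $j_0$ steps we reach $r'\ge1/\varepsilon$, and passing to the operator norm costs $N^\varepsilon$. Since $j_0\ln L=o(L)$,

$$|\nabla^{j_0}f|\le N^{-1/2+\varepsilon+o(1)}\quad\text{for all }g .$$

Let $f_{\ge j_0}$ be the part of $f$ of degree at least $j_0$. Its derivatives of order below $j_0$ have mean zero. Iterating the Maurey–Pisier inequality therefore gives $\|f_{\ge j_0}\|_r\le(C\sqrt r)^{j_0}\sup|\nabla^{j_0}f|$, and $T_t$ contracts this norm.

Take $r=L^3$ and a union bound over the $2^{O(L^2)}$ stabilizer states. W.h.p., for all stabilizer states $s,s'$, all net points and all $t\in\{0,1/L,\dots,1\}$,

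$$|\langle s|T_tF_{\ge j_0}|s'\rangle|\le N^{-1/2+2\varepsilon}.$$

Let $\phi=\sum c_s|s\rangle$ satisfy $\|\phi\|\le1$ and $(\sum|c_s|)^2\le R:=N^{1/2-3\varepsilon}$. On the grid, $\langle\phi|T_tF|\phi\rangle$ is within $N^{-\varepsilon}$ of a polynomial $\pi(t)$ of degree below $j_0$. Markov's polynomial inequality and Eq. (15) give

$$\max_{[0,1]}|\pi|\le o(1)+(2j_0^2/L)\max_{[0,1]}|\pi| .$$

Since $j_0^2=o(L)$, we get $\langle\phi|F|\phi\rangle=o(1)$. By Eq. (14), $\langle\phi|\psi\rangle=o(1)$ uniformly over all such $\phi$.

Finally, let $\Theta=\sum p_s|s\rangle\langle s|$, and let $\phi$ be the projection of $\psi$ onto $\Theta>1/R$. Then $\phi=\sum c_s|s\rangle$ with $c_s=p_s\langle s|\Theta^{-1}\phi\rangle$. By Cauchy–Schwarz, $(\sum|c_s|)^2\le\langle\phi|\Theta^{-1}|\phi\rangle\le R$. Thus $\|\phi\|^2=\langle\phi|\psi\rangle=o(1)$, and $-\langle\psi|\ln\Theta|\psi\rangle\ge[1-o(1)]\ln R$. Letting $\varepsilon\to0$ proves the magic bound in Theorem 2(b).

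### C. Entanglement in the bulk phase

A magic density above $\ln(3-\sqrt3)$ forces a volume law. The proof uses the measurement-conditioning idea of Brandão and Harrow [21].

**Lemma 3.** For every pure state and every integer $1\le t\le L/2$,

$$\mathcal M\le L\ln(3-\sqrt3)+t\ln2+CL(\bar S/t)^{1/4},$$

where $C$ is an absolute constant.

*Proof.* Order the sites at random and average all quantities over the order. Let $B$ be the first $\lceil L/2\rceil$ sites. Measure the following sites in random Pauli bases, and let $y_j$ record the $j$th basis and outcome.

The chain rule and Holevo's bound give $\sum_{j\le t}I(y_j:B|y_{<j})\le\bar S$. Choose $j$ whose term is at most $\bar S/t$. Call its site $i$ and write $y=y_{<j}$.

The measurement is an injective linear map on one spin, so it shrinks trace distances on $iB$ by at most a constant factor. Pinsker's inequality and the continuity of conditional entropy [22] then give $I(i:B|y)\le C(\bar S/t)^{1/4}$.

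The mean entropy of $n$ sites is concave in $n$ and symmetric about $L/2$. Hence $S(i|B,y)\le S(i|B)\le0$, and so $S(i|y)\le C(\bar S/t)^{1/4}$. By symmetry, this bound holds on average over all sites not measured in $y$.

Let $\Theta$ be uniform over the outcomes on the measured sites. Given the outcome, let it be a product state on the other sites, with Bloch vectors of length $1/\sqrt3$ parallel to those of the conditional marginals. Each measured site contributes $\ln2$ to $-\langle\psi|\ln\Theta|\psi\rangle$. A marginal with smaller eigenvalue $e$ contributes $\ln(3-\sqrt3)+e\ln(2+\sqrt3)$. The last term is at most the entropy of the marginal, which is at least $2e\ln2$. Summing over sites proves the lemma. ∎

Take $t=\lfloor L/20\rfloor$. Since $\frac12\ln2-\ln(3-\sqrt3)-\frac1{20}\ln2>0.07$, we obtain $\bar S\ge cL$. This completes Theorem 2.

## VI. Discussion and outlook

A sharp dominance transition does not need $k\gg\sqrt L$. It occurs at every $\lambda>0$, and locality enters the phase boundary only through $\sqrt{1-q}$. For small $\lambda$, Eq. (3) becomes $\sigma_{I,c}\simeq2(2-\sqrt2)k/\sqrt{3L}$, which has the $L^{-1/2}$ form of the drift reported in Ref. [1].

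The formula may be useful beyond the proved range. Replacing $q$ by the exact mean commutation sign of two weight-3 strings gives $\sigma_{I,c}=0.51$, $0.46$ and $0.42$ at $L=12$, $16$ and $20$. These values are within $5\%$ of the fit $1.72L^{-0.47}$ of Ref. [1], with no free parameter.

Several questions remain open. For mixed disorder with $k^2=O(L\ln L)$, we have proved the outlier phase and the growth rate on both sides of the threshold, but not that an eigenvalue reaches the top of the ellipse. Theorem 2 concerns the relative entropy of magic; the corresponding jump in the stabilizer Rényi entropy computed in Ref. [1] is not proved here. Our bulk bounds are also below the Page and Haar values, and the regime $k\ll\sqrt L$ is not covered.

## Appendix A: Proof of Lemma 1

Write $PQ=\chi(P,Q)QP$. Then $a_{iP}a_{jQ}^\dagger=\delta_{ij}\delta_{PQ}+\chi(P,Q)a_{jQ}^\dagger a_{iP}$, so

$$A_iA_j^\dagger=\delta_{ij}+\frac1m\sum_{P,Q}\chi(P,Q)\,a_{jQ}^\dagger a_{iP}. \tag{A1}$$

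Let $\mu$ be the product measure on all strings in which each of $\sigma_x,\sigma_y,\sigma_z$ has probability $p/3$. Since $k$ is the most likely weight, $\omega=\mu(\mathcal P)\ge\max\{c/\sqrt k,1/(L+1)\}$.

*Level $j$* of $L^2(\mu)$ is spanned by products of mean-zero functions on $j$ distinct sites. Suppressing the species index, put $B_f=m^{-1/2}\sum_{P\in\mathcal P}f(P)a_P$. Let $M_j=\|\sum_fB_f^\dagger B_f\|$ on $\mathcal N\le L^K$, where the sum runs over a real orthonormal basis of level $j$. Parseval's identity gives $M_j\le L^K/\omega$.

*Large locality.* The single-site kernel $\chi$ has Hilbert–Schmidt norm one and a double eigenvalue $2p/3$. Its operator norm is thus at most $(1-4p^2/9)^{1/2}$. The sum in Eq. (A1) is therefore at most $L^K\omega^{-1}e^{-2k^2/9L}=L^{-\omega(1)}$.

Passing to subsequences, it remains to treat $k^2=O(L\ln L)$, where $p=L^{-1/2+o(1)}$.

*Level mixing.* Let $t^j_{ii'}$ be the norm of multiplication by $\chi$ from levels $(i',j)$ to levels $(j,i)$ of $L^2(\mu\otimes\mu)$. We claim that

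$$t^j_{ii'}\le\min\big\{1,\ 10^{2j+i+i'}p^{(i+i')/2-j}e^{-2k^2/3L}\big\}. \tag{A2}$$

On one site $\chi=1-2\cdot\mathbf 1_{\rm a}$, where $\mathbf 1_{\rm a}$ indicates anticommutation and has mean $\pi_0=2p^2/3$. Let $n_1,n_2$ be the two levels, and put $x=\sqrt p/10$ and $y=1/(10\sqrt p)$.

Anticommutation requires both letters to be nontrivial. Hence $\mathbf 1_{\rm a}\,y^{n_1}x^{n_2}$ and $\mathbf 1_{\rm a}\,x^{n_1}y^{n_2}$ have norm at most $0.2$ on the complement of the constants. With respect to the constants and their complement, the blocks of $x^{n_1}y^{n_2}\chi\,y^{n_1}x^{n_2}$ thus have norms at most

$$\begin{pmatrix}1-2\pi_0&0.4\sqrt{\pi_0}\\0.4\sqrt{\pi_0}&0.09\end{pmatrix}.$$

This matrix has norm at most $1-\pi_0$. Taking the $L$th tensor power proves Eq. (A2).

We also need $t^j_{jj}\le1-c_j$ with $c_j>0$. For $\lambda=\infty$ this follows from Eq. (A2). For $\lambda<\infty$, take $f$ in levels $(j,j)$ and let $n$ count the anticommuting sites, so that $\chi=(-1)^n$.

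The function $|f|^2$ is a sum of terms involving at most $4j$ sites each. So $h(n)=\mathbb E[\,|f|^2\mid n]\ge0$ is a polynomial of degree at most $4j$. The variable $n$ is binomial, with mean tending to $2\lambda/3$. Lagrange interpolation on the first $4j+1$ even integers gives $\mathbb Eh\le C_j\mathbb E[h;n\text{ even}]$, and the same holds for odd $n$. This is the required bound.

*Recursion.* Let $(\xi_f)$ be a unit vector indexed by the basis of level $j$, and put $\xi(P)=\sum_ff(P)\xi_f$. Let $\Xi(P,Q)=\sum_{f'}f'(Q)B_{f'}\xi(P)$, where $f'$ runs over a basis of all levels. The commutation relation gives

$$\Big\|\sum_fB_f^\dagger\xi_f\Big\|^2=\mathbb E_{P\in\mathcal P}\|\xi(P)\|^2+\mathbb E_{\mu\otimes\mu}\,\chi(P,Q)\langle\Xi(P,Q)|\Xi(Q,P)\rangle .$$

The first term is at most $1/\omega$. The part of $\Xi$ in levels $(j,i)$ has squared norm at most $M_i$. Therefore

$$c_jM_j\le C\sqrt k+\sum_{(i,i')\ne(j,j)}t^j_{ii'}\sqrt{M_iM_{i'}} .$$

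By Eq. (A2), all but finitely many of these terms contribute $O(1)$ in total. The bounded sequence $\beta_j=\limsup\ln(1+M_j)/\ln L$ thus obeys

$$\beta_j\le\max\Big\{\tfrac14,\ \max_{(i,i')\ne(j,j)}\big[\tfrac12(\beta_i+\beta_{i'})-\tfrac14(i+i'-2j)_+\big]\Big\},$$

where the inner maximum is over a finite set.

For $0<\varepsilon<1/4$, choose $j$ maximizing $\beta_j-\varepsilon\sqrt j$. Every bracket is then strictly below $\beta_j$. For $i+i'\le2j$ this follows from strict concavity of the square root. Otherwise it follows from $\frac12(\sqrt i+\sqrt{i'})-\sqrt j\le i+i'-2j$.

Hence $\beta_j\le1/4$, and $\beta_i\le1/4+\varepsilon\sqrt i$ for every $i$. Letting $\varepsilon\to0$ gives $M_i\le L^{1/4+o(1)}$ for each fixed $i$.

Now expand $\chi$ in Eq. (A1) by levels and use Eq. (A2) with $j=0$:

$$A_iA_j^\dagger=\delta_{ij}+(1-4p^2/3)^LA_j^\dagger A_i+O\big(L^{-1/8+o(1)}(1+\sqrt{M_0})\big).$$

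The coefficient tends to $q<1$. The case $i=j$ gives $M_0=O(1)$, and the first relation follows.

*The relation for $D$.* We have $DA^\dagger=\mathbb E_IB^\dagger_{\chi(Z_I,\cdot)}Z_I$. Put $s=1-(1-4p/3)^2\ge p$. Then

$$\chi(Z_I,\cdot)=\sum_{I'\subset I}(1-s)^{(k-|I'|)/2}s^{|I'|/2}e_{I'},$$

where the $e_{I'}$ are orthonormal and of level $|I'|$. Level $0$ contributes $(1-4p/3)^kA^\dagger D$, and $(1-4p/3)^k\to q$.

Since $\sum_{|I'|=j}\mathbb P(I'\subset I)^2\le\binom kjp^j$, level $j$ contributes at most

$$\Big[M_j\binom kj(ps)^j(1-s)^{k-j}\Big]^{1/2}.$$

For $k^2=O(L\ln L)$, the sum over $j\ge1$ is at most $\sum_{j\ge1}(M_jp^j)^{1/2}=o(1)$. At large locality, the sum over all $j\geq0$ is at most $L^C[1-(1-p)s]^{k/2}=L^{-\omega(1)}$. ∎

## Appendix B: Proofs of Eqs. (2) and (12)

Pair $n'=\min(n,L-n)$ flipped sites with unflipped ones. Say that $I$ *splits* a pair if it contains exactly one of its sites. Exchanging the sites of the first split pair reverses the sign of $Z_I$. So $|D_n|$ is at most the probability that no pair is split.

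The number of split pairs has mean $a\ge n'p/2$ and second moment at most $a+a^2[1+O(1/L)]$. The second-moment inequality gives Eq. (2). For small $\varepsilon$ it follows that

$$\ln\operatorname{rank}\Pi\le1+(4\varepsilon L/k)\ln(L+1).$$

The maximal output Schatten $r$-norm of depolarizing channels is multiplicative [23]. Put $p'=2p/3\le1/2$ and $r=1+1/\ln(1/p')$, so that $p'^{\,r}=p'/e$. Hölder's inequality gives

$$\|\Lambda(W)\|\le\omega^{-1}(\operatorname{rank}\Pi)^{1-1/r}\big[(1-p')^r+p'^{\,r}\big]^{L/r}\le(L+1)\exp\Big[\frac{\ln\operatorname{rank}\Pi}{\ln(1/p')}-\frac k6\Big].$$

The first term in the exponent is $O(1+\varepsilon L/k)$ for $k\le L^{3/4}$, and $o(k)$ otherwise. Since $\lambda>0$, it is below $k/12$ for small $\varepsilon$. This proves Eq. (12).

## Appendix C: Proof of Eq. (13)

By Wick's theorem, with independent uniform $P_a\in\mathcal P$,

$$\mathbb E|W|^2=\sum_{\pi\in S_n}W_\pi,\qquad W_\pi=\mathbb E\big[\operatorname{Tr}(P_1\cdots P_n)\,\overline{\operatorname{Tr}(P_{\pi1}\cdots P_{\pi n})}\big].$$

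Both traces are invariant under rotation of the word. Since $\sigma_y^{\otimes L}P^T\sigma_y^{\otimes L}=(-1)^kP$ and $n$ is even, they are also invariant under reversal.

Let $b$ count the cyclically adjacent pairs $\{a,a+1\}$ that are not cyclically adjacent in $\pi$. At most $n(2n)^b$ permutations have a given $b\ge1$. Each of the $2n$ permutations with $b=0$ contributes $\sum_R[\mathbb E_P\chi(R,P)]^n\ge1$, where $R$ runs over all strings. It suffices to show that the other permutations contribute $o(1)$.

Let $\Gamma$ be the adjacency matrix, over $\mathbb F_2$, of the inversions of $\pi$. We claim that for $b\ge1$ and any $|f_a|\le1$,

$$\Big|\mathbb E\prod_af_a(P_a)\prod_{a<a'}\chi(P_a,P_{a'})^{\Gamma_{aa'}}\Big|\le\delta^b,\qquad\delta=L^{-\omega(1)}. \tag{C1}$$

Let $\Gamma[I,I']$ be a largest nonsingular submatrix with $I\cap I'=\emptyset$, and let $r\ge1$ be its size. By maximality, $\Gamma_{aa'}=\Gamma[a,I']\Gamma[I,I']^{-1}\Gamma[I,a']$ for distinct $a,a'\notin I\cup I'$. So $\operatorname{rank}(\Gamma+E)\le5r$ for some diagonal matrix $E$.

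Let $T$ and $T'$ be the successor matrices of the two linear orders. Then $\Gamma=(1+T)^{-1}+(1+T')^{-1}$, and

$$(1+T)(\Gamma+E)(1+T')=T+T'+(1+T)E(1+T').$$

This matrix has at most four nonzero entries in each row and column. Suppose that $a$ and $a+1$ are not adjacent in $\pi$, and that $a$ has a successor $a'$ in $\pi$. Then the entries $(a,a)$ and $(a,a')$ are $E_{aa}$ and $1+E_{aa}$. So at least $b-2$ rows are nonzero, the rank is at least $(b-2)/16$, and $r\ge b/100$.

Freeze the strings outside $I\cup I'$ and pass to the measure $\mu$, at a cost of $\omega^{-r}$. The fourth power of the norm of the remaining kernel is at most

$$\mathbb E\prod_{a\in I,\,a'\in I'}\chi(P_aP_a',P_{a'}P_{a'}')^{\Gamma_{aa'}},$$

where the $P'$ are independent copies. At each site, a letter of $P_aP_a'$ is uniform with probability $s\ge p$ and trivial otherwise. The site factor is therefore $\mathbb E\,4^{-\rm rank}$, for the submatrix that keeps each row and column with probability $s$.

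Choose the rows first, and then a basis of their columns. This shows that the rank dominates a Binomial$(r,s^2)$ variable. The left side of Eq. (C1) is thus at most $(\omega^{-1}e^{-3k^2/16L})^r$, which proves the claim.

For $b>L$, use $\operatorname{Tr}U\,\overline{\operatorname{Tr}U'}=\sum_R\operatorname{tr}(RURU'^\dagger)$. Equation (C1) gives $|W_\pi|\le4^L\delta^b\le(4\delta)^b$.

For $1\le b\le L$, rotate and reverse the words so that they share a prefix of length at least $2L^3$. For $R\ne1$ we have $|\mathbb E_P\chi(R,P)|\le1-2p/3$. Replacing the product of the prefix by a uniform string therefore changes $W_\pi$ by at most $16^Le^{-kL^2}$. Averaging over that string turns the two traces into a single normalized trace, which is at most $\delta^b$ by Eq. (C1).

Both ranges of $b$ sum to $o(1)$ against $n(2n)^b$. ∎

## Appendix D: Proof of Eq. (15)

Let $z\in\mathcal E$ and $\tilde{\mathcal R}=\mathcal R(z-\tilde G)$. Let $Q_n$ project onto the words of length $n$ in the free model.

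For $\tilde D=0$, the empty-word block $\mathbf m$ of $\tilde{\mathcal R}$ has diagonal entries $iv$ with $v>0$, because the vacuum state is tracial. Its off-diagonal entries are $\beta$ and $\bar\beta$. The Schur complement formula gives the Dyson equation of the elliptic ensemble [24],

$$\mathbf m^{-1}=\begin{pmatrix}-i(\eta+v)&y\\\bar y&-i(\eta+v)\end{pmatrix},\qquad y=z-\tau\bar\beta .$$

With $\theta=\eta/v$, this implies

$$|y|^2=1+\theta-(\eta+v)^2,\qquad z=y+\frac\tau y-\frac{\tau(\eta+v)^2}{(1+\theta)y}.$$

Suppose $\theta\ge\eta^{1/4}$. Then $(\eta+v)^2\le4\eta^{3/2}$, while $y+\tau/y$ lies at distance at least $(|y|-1)^2/|y|\ge c\eta^{1/2}$ from $\mathcal E$. This contradicts $z\in\mathcal E$, so $\eta/v<\eta^{1/4}$.

Now restore $\tilde D$ and take the Schur complement onto words of length $n$. Longer words do not feel $\tilde D$, and they add $-v$ to the imaginary part of the inverse block. Shorter words add a nonpositive imaginary part. Hence $\|Q_n\tilde{\mathcal R}Q_n\|\le1/v$, and

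$$\eta^2\|\tilde{\mathcal R}Q_n\|^2=\eta\|\operatorname{Im}Q_n\tilde{\mathcal R}Q_n\|\le\eta^{1/4}. \tag{D1}$$

Introduce independent spectator couplings $g'$, which do not affect Lemma 1. With $g^0=tg+\sqrt{1-t^2}\,g'$, we have $T_tF(g^0)=\mathbb E[F(g)|g^0]$. Let $x=x(g^0)$ be a unit vector in a low sector, and choose the cutoff $\ell$ much higher.

The Hermitian dilation of $z-\hat G$ changes by less than $\eta/2$ under conjugation by $(1+c\eta)^{\mathcal N}$. Truncation as in Section III.C therefore gives

$$\langle x|T_tF|x\rangle^{1/2}=\eta\|\mathcal R\,(0,x)^T\|=\eta\|\tilde{\mathcal R}\,(0,x)^T\|+L^{-\omega(1)}.$$

On functions of $g^0$, each $A_j$ acts as $t$ times the corresponding operator built from $g^0$. Applying all products of $n$ annihilators to $x$ thus gives $\|Q_nx\|\le2t^n+L^{-\omega(1)}$. Only polynomially many $Q_nx$ are nonzero. For $t\le1-1/L$ and $\eta=L^{-9}$, Eq. (D1) yields

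$$\eta\|\tilde{\mathcal R}\,(0,x)^T\|\le\eta^{1/8}\sum_n\|Q_nx\|\le3L^{-1/8}.$$

Lemma 2 with $Y=T_tF$ and $\theta=0$, followed by a union bound over $z$ and $t$, proves Eq. (15). ∎
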